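\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ts}{\tilde{s}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Symplectic foliations of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
We prove that a closed symplectic $2n$-manifold carries singular symplectic foliations of every complex codimension $1\le q\le n-1$. They can be chosen with all their leaves dense, or of Kupka type with prescribed weights, or given by a linear system with values in $\CP^q$.
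\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Singular holomorphic foliations of projective space range from pencils, whose leaves are all algebraic, to the foliations of Loray and Rebelo \cite{LR}, whose leaves are all dense. In codimension $q$ such an object is described by a twisted $q$-form which, away from its zeros, is locally a multiple of $dh_1\wedge\dots\wedge dh_q$. Calvo, Mu\~noz and Presas \cite{CMP} carried the case $q=1$ over to symplectic manifolds. Their main theorem provides codimension one symplectic foliations of Kupka type other than Lefschetz pencils, and also foliations which are not of Kupka type.

Here we treat all codimensions, and we reach both ends of the range above. Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\ge4$.

\begin{definition}\label{def:fol}
A symplectic foliation of (complex) codimension $q$ on $M$ is a smooth $q$-form $\alpha$ with values in a complex line bundle such that, writing $S_\alpha=\{\alpha\wedge\bar\alpha=0\}$,
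\begin{enumerate}
\item near each point of $M-S_\alpha$ the form $\alpha$ is a multiple of $dg_1\wedge\dots\wedge dg_q$, where $g$ is a submersion to $\C^q$ with symplectic fibers;
\item $S_\alpha$ is a finite disjoint union of locally closed symplectic submanifolds of real codimension at least four;
\item if $q=1$, then $\alpha$ vanishes on $S_\alpha$.
\end{enumerate}
The leaves of $\alpha$ are those of the regular foliation defined on $M-S_\alpha$.
\end{definition}

For $q=1$ this is \cite[Definition 1.1]{CMP}, except that we describe the singular set by its strata and do not ask its components to cross transversely. Strata are natural here, since for large $q$ the critical set of a generic holomorphic map to $\C^q$ is a singular determinantal variety. Two kinds of singular points will be important.

\begin{definition}\label{def:kupka}
Let $x\in S_\alpha$.
\begin{enumerate}
\item $x$ is a Kupka point if there is a chart $(z_1,\dots,z_n)$ centered at $x$, with complex structure tamed by $\omega$, in which $\alpha$ is a nowhere zero multiple of a holomorphic $q$-form $\eta(z_1,\dots,z_{q+1})$ with $\eta^{-1}(0)=\{0\}$ and $d\eta(0)\ne0$. We call $\eta$ the transversal type.
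\item $x$ is a critical point of holomorphic type if, on a neighborhood $U$ of $x$, $\alpha$ is a nowhere zero multiple of $dg_1\wedge\dots\wedge dg_q$ for a smooth map $g:U\to\C^q$ as follows. There are integrable complex structures $I_t$ on $U$ tamed by $\omega$, and $I_t$-holomorphic maps $G_t:U\to\C^q$, both smooth in $t$, such that $g^{-1}(t)=G_t^{-1}(0)$ and $\partial G_t/\partial t$ is invertible. Moreover $x$ is isolated among the critical points of $g$ in its fiber.
\end{enumerate}
We say that $\alpha$ is of Kupka type if $S_\alpha$ is the disjoint union of a compact set of Kupka points and a compact set of critical points of holomorphic type.
\end{definition}

Thus at a point of the second kind the fiber of $g$ is a complete intersection with an isolated singularity. For $q=1$ the ones we produce are Morse points, as in \cite{CMP}. Our charts are required to be tamed by $\omega$, whereas those of \cite{CMP} make $\omega$ standard at the origin.

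\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ and let $1\le q\le n-1$.
\begin{enumerate}
\item $M$ admits a symplectic foliation of codimension $q$ in which every leaf is dense.
\item For any positive integers $a_1,\dots,a_{q+1}$, $M$ admits a symplectic foliation of codimension $q$ of Kupka type, with a non-empty Kupka set $B$ of transversal type
\[
\eta=\sum_{i=1}^{q+1}(-1)^{i-1}a_iz_i\,dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_{q+1}.
\]
If all $a_i=1$, it is given by the fibers of a map $M-B\to\CP^q$.
\end{enumerate}
\end{theorem}

For $q=1$, part (ii) gives the pencils of Donaldson \cite{Do99} and the branched pencils of \cite{CMP}. For $q=2$ and all $a_i=1$ it gives linear systems, which are due to Auroux \cite{Au00,Au01a}. To our knowledge the remaining cases of (ii) are new, and no general existence theorem was available for $q\ge3$. Part (i) appears to be new even for $q=1$: the branched pencils and logarithmic foliations of \cite{CMP} have closed leaves, and the deformed pencils of that paper need $\pi_1(M)\neq1$. Both parts come from a general pull-back theorem, Theorem \ref{thm:pullback}. In codimension one it applies to every holomorphic foliation of $\CP^d$, whatever its singular set.

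The idea of pulling back a holomorphic foliation by an asymptotically holomorphic map is that of \cite{CMP}, which builds on \cite{MPS}. Transversality of jets is known in all dimensions \cite{Au01b}. The difficulty is at the tangencies, where the antiholomorphic part of the differential may dominate. In \cite{Do99,Au00,CMP} it is removed using explicit normal forms, such as Morse points, folds and cusps. For large $q$ the tangencies form a set of large dimension and no list of normal forms is available. We use instead that each \emph{leaf} meets this set in isolated points. We make the map holomorphic one leaf at a time, for a complex structure which depends on the leaf.

Section \ref{sec:holo} describes the holomorphic foliations to be pulled back. Section \ref{sec:theory} develops the asymptotically holomorphic tools. Section \ref{sec:ahfol} contains the leafwise correction, which turns a regular sequence of sections into symplectic foliations, and section \ref{sec:construction} constructs regular sequences. Theorem \ref{thm:main} is deduced in section \ref{sec:examples}.

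\section{Holomorphic foliations of arbitrary codimension}\label{sec:holo}

\subsection{Homogeneous foliations}
Fix positive integers $a_1,\dots,a_m$. Let $\C^*$ act on $\C^m$ by $\lambda\cdot w=(\lambda^{a_1}w_1,\dots,\lambda^{a_m}w_m)$, with generator $\cR=\sum a_iw_i\,\partial/\partial w_i$.

\begin{definition}
A homogeneous foliation of codimension $q$ on $\C^m$ is a polynomial $q$-form $\Omega$ with $i_\cR\Omega=0$ and $\lambda^*\Omega=\lambda^N\Omega$ for some $N$, whose zero set $Z$ has codimension at least two, and which near each point of $\C^m-Z$ is a multiple of $dh_1\wedge\dots\wedge dh_q$ for a holomorphic submersion $h$. We call $h$ a first integral.
\end{definition}

When all $a_i=1$ these are the cones over the holomorphic foliations of $\CP^{m-1}$. The condition $i_\cR\Omega=0$ implies that $0\in Z$ and that first integrals are locally constant along orbits. Hence, for a smooth map $v$ to $\C^m$ and a smooth function $\lambda$ to $\C^*$,
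\begin{equation}\label{eq:gauge}
(\lambda\cdot v)^*\Omega=\lambda^N v^*\Omega,\qquad h(\lambda(z)\cdot v(z))=h(\lambda(z_0)\cdot v(z))\quad\text{for $z$ near $z_0$}.
\end{equation}

Let $\Lambda\subset\C^m\times\mathbb P((\C^m)^*)$ be the closure of
\[
\{(w,[\xi])\mid w\notin Z,\ \xi\wedge\Omega(w)=0\},
\]
the projectivized conormal bundle of the foliation. It is an irreducible variety of dimension $m+q-1$. Let $\Lambda_Z$ be its part over $Z$.

\begin{definition}
The foliation $\Omega$ is thin if $\dim\Lambda_Z\le m-1$.
\end{definition}

\begin{lemma}\label{lem:thin}
If $q=1$ or $\dim Z\le1$, then $\Omega$ is thin.
\end{lemma}

\begin{proof}
If $q=1$, then $\Lambda_Z$ is a proper subvariety of an irreducible variety of dimension $m$. In general every $(w,[\xi])\in\Lambda$ satisfies $\xi(\cR(w))=0$. So the fibers over $w\ne0$ have dimension at most $m-2$, and the fiber over $0$ has dimension at most $m-1$. This settles the second case.
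\end{proof}

\subsection{Foliations by curves}
We say that we are in the \emph{curve case} if all $a_i=1$, $m=q+2$ and $\dim Z\le1$. Then $\Omega$ is the cone over a foliation by curves of $\CP^{q+1}$ with isolated singularities. We shall use the following examples.

\begin{theorem}[\cite{LR}]\label{thm:LR}
For every $d\ge2$ there is a holomorphic foliation by curves of $\CP^d$ with finite singular set, all of whose regular leaves are dense.
\end{theorem}

To control the dynamics of the pull-back we need one more coordinate. In the curve case put $q'=q+1$, and complete each first integral $h$ to a map $H=(h,h_{q+1})$ which is the projection to $\CP^{q+1}$ followed by a holomorphic chart. In all other cases put $q'=q$ and $H=h$. The second identity in \eqref{eq:gauge} also holds for $H$.

Let $v$ be a smooth map to $\C^m$ with $v(z)\notin Z$. We say that $z$ is a \emph{tangency} of $v$ if $d(h\circ v)(z)$ is not onto, and that $z$ is \emph{critical} if $d(H\circ v)(z)$ is not onto. Tangencies are critical. Both notions depend only on the $1$-jet of $v$, and are unchanged if $v$ is replaced by $\lambda\cdot v$.

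\subsection{Jets along the singular set}
Let $\Omega$ be thin. Partition $Z$ into finitely many smooth, connected, $\C^*$-invariant, locally closed subvarieties, one of which is $\{0\}$. We call them the strata of $Z$. Let $\Gamma$ be the union of $\Lambda_Z$ and the closures of the projectivized conormal bundles of the strata. Then $\dim\Gamma\le m-1$.

Let $\cJ^r$ be the space of $r$-jets at $0$ of holomorphic maps $\C^n\to\C^m$, identified with polynomial maps of degree at most $r$. The group $\UU=U(n)\times U(1)$ acts on maps by $\sigma\mapsto\lambda\cdot(\sigma\circ U)$, and we give $\cJ^r$ an invariant hermitian norm. Put
\[
A_1=\{(w,D)\in\cJ^1\mid \xi\circ D=0\text{ for some }(w,[\xi])\in\Gamma\}.
\]

\begin{lemma}\label{lem:A1}
The set $A_1$ is algebraic, $\UU$-invariant and of codimension at least $n+1$. Suppose that $w_k\notin Z$ tends to $w\in Z$, and that covectors $\xi_k$ in the span of the components of $dH(w_k)$ tend to $\xi\ne0$. Then $(w,[\xi])\in\Gamma$. In particular a limit of critical $1$-jets is critical or belongs to $A_1$.
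\end{lemma}

\begin{proof}
The triples $(w,[\xi],D)$ with $(w,[\xi])\in\Gamma$ and $\xi\circ D=0$ form a variety of dimension at most $(m-1)+(m-1)n=\dim\cJ^1-(n+1)$. It maps properly onto $A_1$. Invariance is clear. If $H=h$, then $(w,[\xi])\in\Lambda_Z$ by definition. In the curve case $\xi(\cR(w))=0$ and the strata are $\{0\}$ and punctured lines, so $\xi$ is conormal to the stratum of $w$.
\end{proof}

\section{Asymptotically holomorphic theory}\label{sec:theory}

Until Remark \ref{rem:nonint} we assume that $M$ is of integer class, so that there is a hermitian line bundle $L$ with a connection of curvature $-i\omega$. Fix a compatible almost complex structure $J$, let $d_k$ be the distance of the metric $k\omega(\cdot,J\cdot)$, and put
\[
E_k=L^{\otimes ka_1}\oplus\dots\oplus L^{\otimes ka_m}.
\]
By \eqref{eq:gauge}, a section $s$ of $E_k$ defines a $q$-form $s^*\Omega$ with values in $L^{\otimes kN}$, and its tangencies and critical points are well defined. We use Donaldson's theory \cite{Do96} in the formulation by limits due to Mohsen \cite{Mo16}. We write $\BB(R)$ for the open ball of radius $R$ in $\C^n$. We fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

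A \emph{frame} at $x\in M$ is a pair $p=(u,e)$, with $u:\C^n\to T_xM$ unitary and $e\in L_x$ of norm one. Moser's argument, applied to $\exp_x^*\omega$ with the radial primitive, gives Darboux charts $\psi_p$ with $\psi_p(0)=x$ and $d\psi_p(0)=u$. They are defined on a fixed ball, smooth in $p$ and $U(n)$-equivariant. So the complex structure $I_x=(\psi_p)_*i$, defined near $x$, depends only on $x$. Put $\psi_{p,k}(z)=\psi_p(z/\sqrt k)$.

Extend $e$ by parallel transport along rays. In the chart $\psi_{p,k}$ the connection form of $L^{\otimes k}$ is then $\frac14\sum(z_jd\bar z_j-\bar z_jdz_j)$. We represent a section $s$ of $E_k$ by the $\C^m$-valued map $s^p$ defined by
\[
s_i(\psi_{p,k}(z))=s^p_i(z)\,\exp(-a_i|z|^2/4)\,e^{\otimes ka_i}.
\]
Changing the frame at $x$ changes $s^p$ by an element of $\UU$. To change the center, fix a unitary connection on $TM$, and let $p(\zeta)$ be the parallel transport of $p$ along $t\mapsto\psi_{p,k}(t\zeta)$, $0\le t\le1$.

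\begin{lemma}\label{lem:change}
We have $s^{p(\zeta)}(z)=\lambda_k(\zeta,z)\cdot s^p(\varphi_k(\zeta,z))$, where $\varphi_k$ is the change of charts and $\lambda_k$ does not depend on $s$. In $C^\infty_\loc(\C^n\times\C^n)$, uniformly in $p$,
\[
\varphi_k\to\zeta+z,\qquad \lambda_k\to\lambda_\infty=\exp\bigl(-\tfrac12\textstyle\sum z_j\bar\zeta_j-\tfrac14|\zeta|^2\bigr).
\]
\end{lemma}

\begin{proof}
Before rescaling, the change of charts is a smooth map $\Phi$ with $\Phi(\zeta,0)=\zeta$ and $\Phi(0,z)=z$. The two trivializations of $L$ differ by $\exp(i\Theta)$, where $\Theta$ is smooth and vanishes for $\zeta=0$ and for $z=0$. Both depend smoothly on $p$. Now
\[
\varphi_k=\sqrt k\,\Phi\bigl(\tfrac{\zeta}{\sqrt k},\tfrac z{\sqrt k}\bigr),\qquad
\lambda_k=\exp\Bigl(-ik\,\Theta\bigl(\tfrac{\zeta}{\sqrt k},\tfrac z{\sqrt k}\bigr)+\tfrac14(|z|^2-|\varphi_k|^2)\Bigr),
\]
and these converge by Taylor's formula. Comparing the two connection forms shows that the phase term tends to $\frac14\sum(\zeta_j\bar z_j-\bar\zeta_jz_j)$.
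\end{proof}

For a map $\sigma:\C^n\to\C^m$ we write $\sigma_\zeta(z)=\lambda_\infty(\zeta,z)\cdot\sigma(\zeta+z)$.

\begin{definition}
A sequence of sections $s_k$ of $E_k$, defined for large $k$, is asymptotically holomorphic if, on each ball and uniformly in $p$, every derivative of $s_k^p$ is bounded and $\bar\partial s_k^p\to0$. A limit of $(s_k)$ is a $C^\infty_\loc$-limit of maps $s_k^{p_k}$ along a subsequence, for some frames $p_k$.
\end{definition}

Every sequence $s_k^{p_k}$ has a convergent subsequence, and the limits form a compact set $\cL(s)$ of entire maps.

For $c\in M$ define a local section $P_cs$ as follows. Take a frame $p$ at $c$, and let $(P_cs)^p$ be the Bergman projection of $s^p$ on $\BB(3)$. This does not depend on $p$, because the projection commutes with $\UU$.

\begin{lemma}\label{lem:P}
Let $s_k$ be asymptotically holomorphic and put $c=\psi_{p,k}(\zeta)$. As functions of $(\zeta,z)$, uniformly in $p$,
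\[
(P_cs_k-s_k)^p(z)\to0,\qquad (\psi_{p,k}^*I_c)(z)\to i\qquad\text{in }C^\infty_\loc(\{|z-\zeta|<3\}).
\]
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence with $s_k^{p_k}\to\sigma$. By Lemma \ref{lem:change}, $s_k^{p_k(\zeta)}(z)\to\sigma_\zeta(z)$ in $C^\infty_\loc$ in both variables. The Bergman kernel is smooth on $\BB(3)\times\overline{\BB(3)}$ and reproduces $\sigma_\zeta$. So the projections have the same limit for $|z|<3$. Lemma \ref{lem:change} takes us back to the frame $p_k$, and also gives the second assertion.
\end{proof}

The transversality we need is the following variant of results of Auroux \cite[Theorem 1.1]{Au01b} and Mohsen \cite[Theorem 7]{Mo18}. We include a proof, in which the usual globalization is replaced by the Lov\'asz local lemma \cite{EL}, \cite[Chapter 5]{AS}. That lemma concerns finitely many events of probability at most $P$, each independent of the family of all but at most $D$ of the others. It says that if $\exp(1)P(D+1)\le1$, then with positive probability none of them occurs.

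\begin{theorem}\label{thm:avoid}
Let $O\subset\cJ^r$ be open and let $A\subset O$ be a closed analytic subset of codimension at least $n+1$, both $\UU$-invariant. If there is an asymptotically holomorphic sequence whose limits have $r$-jets in $O$, then there is one whose limits have $r$-jets in $O-A$.
\end{theorem}

\begin{proof}
Let $s_k$ be the given sequence. For a smooth map $v$ put $j^rv=\sum_{|I|\le r}\partial_z^Iv(0)z^I/I!$. Constants below do not depend on $k$ or on the number $\eta$ introduced later.

For a frame $p$ at $x$ and $Q\in\cJ^r$, let $\tau_{p,Q}$ be the peak section with $\tau_{p,Q}^p(z)=\chi(k^{-1/6}|z|)Q(z)$, extended by zero, as in \cite{Do96}. Its covariant derivatives in the rescaled metric are bounded by $|Q|$ times a polynomial in $|z|$ times $\exp(-|z|^2/4)$. Hence for each frame $p'$ at a point $x'$,
\begin{equation}\label{eq:decay}
\|\tau_{p,Q}^{p'}\|_{C^l(\BB(R))}\le C_{l,R}\,|Q|\exp(-d_k(x,x')).
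\end{equation}
Choose a maximal $1$-separated set $\{x_i\}$ for $d_k$, with frames $p_i$. Let $Q_i$ be independent and uniformly distributed in the $\delta$-ball of $\cJ^r$, and put $\tau_k=\sum\tau_{p_i,Q_i}$.

A ball of radius $R\ge1$ contains at most $CR^{2n}$ of the $x_i$. By \eqref{eq:decay}, $\tau_k^p$ is $O(\delta)$ in each $C^l(\BB(R))$, and the terms centered far from $p$ contribute little. The terms at bounded distance have holomorphic limits by Lemma \ref{lem:change}. So $s_k+\tau_k$ is asymptotically holomorphic for any choice of the $Q_i$, with bounds independent of this choice. Fix $\delta$ so small that the $r$-jets of all possible limits lie in an invariant compact set $\mathcal K\subset O$, and let $A_0=A\cap\mathcal K$.

An analytic set has locally finite area, and its area in small balls centered on it has Lelong's lower bound. Hence $A_0$ is covered by $O(\eta^{-2\dim A})$ balls of radius $\eta$, and its $\eta$-neighborhood has volume $O(\eta^{2n+2})$. Also, there is a constant $b$ such that every possible limit $\sigma$ satisfies $|j^r\sigma_\zeta-j^r\sigma|\le b|\zeta|$ for $|\zeta|\le1$.

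Let $\eta$ be small and $R=4\log(1/\eta)$. Choose a maximal $\eta$-separated set $\{y_l\}$, with frames $p'_l$, and put
\[
v_l=j^r\Bigl(s_k+\sum_{d_k(x_i,y_l)\le R}\tau_{p_i,Q_i}\Bigr)^{p'_l}.
\]
By \eqref{eq:decay} the omitted terms contribute at most $C\exp(-R/2)=C\eta^2$. Consider the event that $v_l$ is within $(b+2)\eta$ of $A_0$. Pick $i$ with $d_k(x_i,y_l)\le1$, and fix all the other variables. Then $v_l$ is an affine function of $Q_i$. By Lemma \ref{lem:change}, for large $k$ its linear part is close to a map $Q\mapsto j^rQ_\zeta$ with $|\zeta|\le2$, followed by an element of $\UU$. These maps form a compact family of isomorphisms of $\cJ^r$. So the event has probability at most $C\eta^{2n+2}$.

The event is independent of the family of those with $d_k(y_l,y_{l'})>2R$, which leaves at most $C(R/\eta)^{2n}$ others. Since $\eta^2R^{2n}\to0$, we can fix $\eta$, independently of $k$, so that the local lemma applies and $C\eta^2\le\eta$. For each large $k$ we obtain $Q_i$ such that every jet $j^r(s_k+\tau_k)^{p'_l}$ is at distance at least $(b+1)\eta$ from $A_0$.

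Let $\sigma$ be a limit of $s_k+\tau_k$. Moving the centers to nearest points $y_l$ gives a limit equal to $\sigma_\zeta$ up to $\UU$, with $|\zeta|\le\eta$. Hence $j^r\sigma$ is at distance at least $\eta$ from $A_0$, and so it lies in $O-A$.
\end{proof}

\section{Asymptotically holomorphic foliations}\label{sec:ahfol}

Fix a thin homogeneous foliation $\Omega$ of codimension $q\le n-1$. Note that $q'\le n$.

\begin{definition}\label{def:regular}
A holomorphic germ $\sigma:(\C^n,0)\to\C^m$ is regular if
\begin{enumerate}
\item $j^1\sigma\notin A_1$;
\item if $\sigma(0)\notin Z$, the maps $z\mapsto d(h\circ\sigma)(z)$ and $z\mapsto d(H\circ\sigma)(z)$ are transverse at $0$ to the manifolds of complex matrices of fixed rank;
\item if $0$ is critical, it is isolated among the critical points $z$ with $h(\sigma(z))=h(\sigma(0))$.
\end{enumerate}
An asymptotically holomorphic sequence is regular if all its limits are regular at $0$.
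\end{definition}

These conditions do not depend on $h$ and $H$, since another choice multiplies the differentials by invertible holomorphic matrices.

\begin{proposition}\label{prop:sympl}
Let $s_k$ be a regular sequence. There is an asymptotically holomorphic sequence $\ts_k$ with the same limits such that $\alpha_k=\ts_k^*\Omega$ is a symplectic foliation for large $k$. More precisely, let $K=\ts_k^{-1}(Z)$, let $T$ be the set of tangencies of $\ts_k$, and let $\Sigma\supset T$ be its critical set. Then:
\begin{enumerate}
\item $\ts_k$ is transverse to the strata of $Z$, the sets $T$ and $\Sigma$ are compact, and $S_{\alpha_k}=K\sqcup T$.
\item $T$ is the union of the loci where $d(h\circ\ts_k)$ has real rank $2(q-i)$, $i\ge1$. These are submanifolds of real codimension $2i(n-q+i)$. The same holds for $\Sigma$, with $H$ and $q'$ in place of $h$ and $q$.
\item Each point of $\Sigma$ is isolated among the points of $\Sigma$ in its level set of $h\circ\ts_k$. Each point of $T$ is a critical point of holomorphic type.
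\item The angle between $V$ and $JV$ tends to $0$, uniformly over all tangent spaces $V$ to the leaves, to the preimages of the strata of $Z$, and to the loci in (ii).
\end{enumerate}
\end{proposition}

The sections $\ts_k$ are given by the next lemma. It says that near the critical set $\ts_k=P_cs_k$, with a center $c$ that is constant along each leaf of the \emph{new} foliation.

\begin{lemma}\label{lem:leafwise}
Let $s_k$ be regular. There are sections $\ts_k$ with $(\ts_k-s_k)^p\to0$ in $C^\infty_\loc$, uniformly in $p$, with the following property. Suppose that along a subsequence $s_k^{p_k}\to\sigma$ and that $0$ is critical for $\sigma$. Let $h$ be a first integral near $\sigma(0)$, and put $g=h\circ\ts_k^{p_k}$ and $t_k=g(0)$. Then for large $k$ there is a smooth map $\gamma_k$ from a neighborhood of $t_k$ to $M$ such that
\begin{equation}\label{eq:leafwise}
\ts_k^{p_k}(z)=\bigl(P_{\gamma_k(g(z))}s_k\bigr)^{p_k}(z)\qquad\text{for $z$ near }0.
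\end{equation}
In the chart $\psi_{p_k,k}$ we have $|\gamma_k(t_k)|<2$, and each derivative of $\gamma_k$ at $t_k$ is bounded independently of $k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:sympl}]
We use the following elementary fact.
\begin{itemize}
\item[$(*)$] Let real linear maps $D_k:\C^n\to W$ converge to a complex linear map $D$, and let complex subspaces $V_k\subset W^*$ converge to $V$. Suppose $\xi\circ D\ne0$ for all $0\ne\xi\in V$. Then for large $k$ the map $D_k$ is transverse to the annihilator of $V_k$, and the preimages of these annihilators converge to a complex subspace.
\end{itemize}
Apart from compactness, the assertions are local. If one of them failed, it would fail at points $x_k$ along a subsequence. Choose frames $p_k$ at $x_k$. Passing to a further subsequence, $\ts_k^{p_k}\to\sigma$ and $s_k^{p_k}\to\sigma$. So it is enough to verify the assertions at $x_k$, for large $k$ in a subsequence. Put $w_k=\ts_k^{p_k}(0)$.

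\emph{Case 1: $\sigma(0)\in Z$.} Suppose that the $w_k$ lie in a fixed stratum. Its conormal spaces at $w_k$ subconverge to a space whose non-zero elements give points of $\Gamma$. Since $j^1\sigma\notin A_1$, fact $(*)$ gives (i) and (iv) at $x_k$. Suppose now that $w_k\notin Z$. By Lemma \ref{lem:A1} the same argument applies to the spans of $dH(w_k)$ and of $dh(w_k)$. So $x_k\notin\Sigma$, and (iv) holds for the leaf through $x_k$. This also shows that $\ts_k(\Sigma)$ stays at a distance from $Z$ which is bounded below. Hence $T$ and $\Sigma$ are closed.

\emph{Case 2: $\sigma(0)\notin Z$ and $0$ is not critical.} Then $x_k\notin K\cup\Sigma$, and (iv) follows from $(*)$.

\emph{Case 3: $0$ is critical.} With the notation of Lemma \ref{lem:leafwise}, put
\[
v_t=(P_{\gamma_k(t)}s_k)^{p_k},\qquad G(z,t)=h(v_t(z)),\qquad \hat G(z,t)=H(v_t(z)),
\]
and let $I_t$ be the structure $I_{\gamma_k(t)}$, read in the chart. By Lemma \ref{lem:change}, $v_t$ differs from an $I_t$-holomorphic map by the action of a $\C^*$-valued function. So $G(\cdot,t)$ and $\hat G(\cdot,t)$ are $I_t$-holomorphic by \eqref{eq:gauge}. By Lemma \ref{lem:P} and the bounds on $\gamma_k$, the functions
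\[
G(z,t)-h(\sigma(z)),\qquad \hat G(z,t)-H(\sigma(z)),\qquad I_t(z)-i
\]
tend to $0$ at $(0,t_k)$, and so does each of their derivatives. In particular $d_tG$ and $d_t\hat G$ tend to $0$ there.

Put $\hat g=H\circ\ts_k^{p_k}$, and let $\mathrm{pr}:\C^{q'}\to\C^q$ be the projection. By \eqref{eq:leafwise}, $g(z)=G(z,g(z))$ and $\hat g(z)=\hat G(z,g(z))$ near $0$. Differentiating,
\begin{equation}\label{eq:key}
(1-d_tG)\,dg=d_zG,\qquad (1-d_t\hat G\circ\mathrm{pr})\,d\hat g=d_z\hat G.
\end{equation}
The first factors are invertible. So $dg(z)$ has the kernel and the rank of the $I_{g(z)}$-linear map $d_zG$, however small the singular values of that map may be. This proves (iv) for the leaf through $x_k$, if $x_k\notin T$. It also shows that $dg(0)=0$ if $q=1$ and $x_k\in T$.

For (ii), consider the complex matrix
\[
D_k(z)=d_zG(z,g(z))\circ\tfrac12\bigl(1-I_{g(z)}(z)\,i\bigr).
\]
The second factor is a complex linear isomorphism from $i$ to $I_{g(z)}(z)$. So the real rank of $dg$ is twice the complex rank of $D_k$. The $1$-jet of $D_k$ at $0$ converges to that of $d(h\circ\sigma)$. Under the trace pairing, the conormal space at a matrix $D$ to the matrices of the same rank is
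\begin{equation}\label{eq:conormal}
\{\zeta\in\Hom(\C^q,\C^n)\mid D\zeta=0,\ \zeta D=0\}.
\end{equation}
These equations are closed, so any limit of the conormal spaces at $D_k(0)$ is contained in the conormal space at $d(h\circ\sigma)(0)$. By Definition \ref{def:regular}(ii), fact $(*)$ applies to $dD_k(0)$. This gives (ii) and (iv) for $T$. The argument for $\Sigma$ is the same, with $\hat G$.

For (iii), choose a small $\rho$ such that $0$ is the only critical point of $\sigma$ in $\overline{\BB(\rho)}$ on its level of $h\circ\sigma$. By Lemma \ref{lem:P}, $v_{t_k}\to\sigma$ smoothly on this ball. Hence
\[
X_k=\{z\in\overline{\BB(\rho)}\mid G(z,t_k)=t_k,\ d_z\hat G(z,t_k)\text{ is not onto}\}
\]
misses the boundary for large $k$. It is a compact $I_{t_k}$-analytic subset of a coordinate domain, so it is finite. By \eqref{eq:key} it contains the points of $\Sigma\cap g^{-1}(t_k)$ near $0$, which proves the first half of (iii). For the second half put $G_t=G(\cdot,t)-t$. Its derivative in $t$ is invertible, so the implicit function theorem gives $g^{-1}(t)=G_t^{-1}(0)$ near $(0,t_k)$.

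Finally, $\alpha_k$ vanishes on $K$, and off $K$ it is locally a nowhere zero multiple of $dg_1\wedge\dots\wedge dg_q$. So $S_{\alpha_k}=K\sqcup T$. All its strata have real codimension at least four, because $Z$ has codimension at least two and $q\le n-1$. By (iv), strata and leaves are symplectic for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leafwise}]
\emph{Step 1: finitely many local data.} The set $\cL_c\subset\cL(s)$ of limits for which $0$ is critical is compact, by Lemma \ref{lem:A1}. Let $\sigma\in\cL_c$, and take a first integral $h$ with $h(\sigma(0))=0$. By Definition \ref{def:regular}(iii) there are $0<\rho'<\rho<1/2$ and $\e>0$ such that $v=\sigma$ satisfies:
\begin{itemize}
\item[(a)] $v(\overline{\BB(2\rho)})$ is contained in the domain of $h$;
\item[(b)] $v$ has no critical point with $\rho\le|z|\le2\rho$ and $|h(v(z))|\le2\e$;
\item[(c)] $|h\circ v|<\e$ on $\overline{\BB(\rho')}$.
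\end{itemize}
These conditions are open in $C^1(\overline{\BB(1)})$, so they hold on a ball of some radius $3\delta$ around $\sigma$. Cover $\cL_c$ by finitely many of the open balls of radius $\delta$. Denote their data by $\sigma_j,h_j,\rho'_j,\rho_j,\e_j,\delta_j$, and put $\rho_0=\min\rho'_j$. (If $\cL_c$ is empty, take $\ts_k=s_k$.)

Let $M_k\subset M$ be the set of points having a frame $p$ for which $s_k^p$ is in one of these balls. Choose a maximal $\rho_0/2$-separated subset $\{y_i\}$ of $M_k$ for $d_k$, and for each $y_i$ such a frame $\pi_i$ and an index $j=j(i)$.

\emph{Step 2: the center and the new section.} Consider the tube
\[
\mathcal T_k=\{(x,w)\in E_k\mid |w-s_k(x)|\le\kappa\}.
\]
Here $\kappa>0$ is independent of $k$, and so small that over $\BB(1)$, in any frame, the coordinates of $w$ and $s_k(x)$ differ by less than $\min\delta_j$. In the coordinates $(z,w)$ given by $\pi_i$, define
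\[
\beta_i(z,w)=\chi(|z|/\rho_j)\,\chi(|h_j(w)|/\e_j),\qquad j=j(i).
\]
By (a) this extends by zero to a smooth function on $\mathcal T_k$. There are finitely many $j$, and a bounded number of $y_i$ in any unit ball. So by Lemma \ref{lem:change}, the $\beta_i$ and $\beta=\sum\beta_i$ have uniformly bounded derivatives of each order in all frames. By (c), $\beta\ge1$ over $M_k$ for large $k$.

Embed $M$ in a Euclidean space, and let $\Pi$ be the nearest point retraction onto $M$. On $\mathcal T_k$ define
\[
\theta=1-\chi(4\beta),\qquad c=\Pi\Bigl(\sum_i\frac{\beta_i}{\beta}\,y_i\Bigr)\quad\text{where }\beta>0.
\]
In a rescaled chart, this barycenter differs from the affine one by a function of the weights which tends to $0$ in $C^\infty$. The points $y_i$ with $\beta_i(x,w)\ne0$ are within distance $1+o(1)$ of $x$. Hence so is $c(x,w)$, and $c$ has uniformly bounded derivatives of each order where $\beta\ge1/4$. The function $\theta$ vanishes where $\beta\le1/4$ and equals $1$ where $\beta\ge1/2$. Put
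\[
F_k(x,w)=\theta(x,w)\bigl((P_{c(x,w)}s_k)(x)-s_k(x)\bigr).
\]
By Lemma \ref{lem:P}, $F_k$ tends to $0$ with all its derivatives, uniformly in all frames. For large $k$ the contraction principle shows that
\[
w=s_k(x)+F_k(x,w)
\]
has a unique solution $w=\ts_k(x)$ in the tube. By the implicit function theorem $\ts_k$ is smooth, and $(\ts_k-s_k)^p\to0$ in $C^\infty_\loc$ uniformly in $p$.

\emph{Step 3: the center is constant along the leaves.} Let $s_k^{p_k}\to\sigma\in\cL_c$, and let $x_k$ be the center of $p_k$. For large $k$ we have $x_k\in M_k$, so $\theta=1$ near the point $\hat x_k=(x_k,\ts_k(x_k))$.

We claim that for large $k$ there is no $i$ for which the coordinates $(z,w)$ of $\hat x_k$ in the frame $\pi_i$ satisfy
\begin{equation}\label{eq:shell}
\rho_j\le|z|\le2\rho_j,\qquad |h_j(w)|\le2\e_j,\qquad j=j(i).
\end{equation}
Otherwise, along a subsequence, $j$ is constant, $z\to z_\infty$ and $s_k^{\pi_i}\to\sigma'$. The map $\sigma'$ is within $\delta_j$ of $\sigma_j$, so it satisfies (b), and \eqref{eq:shell} holds for $(z_\infty,\sigma'(z_\infty))$. By Lemma \ref{lem:change}, $\sigma$ equals $\sigma'_{z_\infty}$ up to $\UU$. So $z_\infty$ is critical for $\sigma'$, contradicting (b).

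It follows that near $\hat x_k$ each $\beta_i$ is either zero or equal to $\chi(|h_j(w)|/\e_j)$. Pass to the coordinates $(z,w)$ of $p_k$. By \eqref{eq:gauge}, each $h_j$ which occurs becomes a first integral independent of $z$, hence locally a function of $h(w)$. Therefore $c=\gamma_k(h(w))$ near $\hat x_k$ for some smooth $\gamma_k$. The equation defining $\ts_k$ is now \eqref{eq:leafwise}. The bounds on $\gamma_k$ follow from those on $c$, because $h$ is a fixed submersion near $\sigma(0)$.
\end{proof}

\section{Construction of asymptotically holomorphic foliations}\label{sec:construction}

To produce regular sequences we show that the non-regular germs have codimension greater than $n$. For the isolation condition we adapt Tougeron's classical argument on properties which hold in general \cite{To}.

\begin{proposition}\label{prop:codim}
For some $r\ge2$, the set $O\subset\cJ^r$ of jets whose $1$-jet is not in $A_1$ contains a closed, $\UU$-invariant analytic subset $A_2$ of codimension at least $n+1$, such that every germ with $r$-jet in $O-A_2$ is regular.
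\end{proposition}

\begin{proof}
Over the domain of $H$, the map sending $j^r\sigma$ to the $r$-jet of $g=H\circ\sigma-H(\sigma(0))$ is a holomorphic submersion, and similarly for $h$. So we may count codimensions among jets of germs $g:(\C^n,0)\to(\C^l,0)$, with $l=q$ or $q'$.

Let $D=dg(0)$, and let $X$ be the symmetric bilinear map $d^2g(0)$. By \eqref{eq:conormal}, condition (ii) of Definition \ref{def:regular} fails exactly when there is $\zeta\ne0$ with
\[
D\zeta=0,\qquad\zeta D=0,\qquad \operatorname{tr}(\zeta\circ X(v,\cdot))=0\quad\text{for all }v\in\C^n.
\]
The pairs $(D,[\zeta])$ satisfying the first two equations form a closed variety of dimension $nl-1$, the union of the projectivized conormal bundles of the rank strata. For fixed $\zeta$, the last equation imposes $n$ independent conditions on $X$. Indeed the transposed map sends $v$ to its symmetric product with $\zeta\in\C^n\otimes(\C^l)^*$, and this is injective because the symmetric algebra has no zero divisors. So these $2$-jets form an algebraic set of codimension at least $n+1$.

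For condition (iii) take $l=q'$. Let $\mathcal I(g)\subset\mathcal O_{\C^n,0}$ be the ideal generated by $g_1,\dots,g_q$ and the $q'\times q'$ minors of $dg$, and let $\mathfrak m$ be the maximal ideal. The set
\[
W_r=\{j^rg\mid \dim\mathcal O_{\C^n,0}/(\mathcal I(g)+\mathfrak m^r)\ge r\}
\]
is well defined and algebraic. If $j^rg\notin W_r$, two consecutive ideals $\mathcal I(g)+\mathfrak m^j$ with $j\le r$ coincide. By Nakayama's lemma $\mathcal I(g)$ then has colength less than $r$. The converse is clear. So (iii) holds off $W_r$, and $W_{r'}$ projects into $W_r$ for $r'>r$.

Every $r$-jet has a representative for which $\mathcal I$ has finite colength. To see this, add to its Taylor polynomial a map $Q$ whose terms have degrees $r+1$ and $r+2$. At any $z\ne0$ such maps realize all $1$-jets, as one sees by multiplying affine maps by $\ell^{r+1}$, with $\ell$ linear and $\ell(z)\neq0$. The equations of $\mathcal I$ define a set of $1$-jets of codimension $q+(n-q'+1)\ge n$. So for generic $Q$ they have finitely many solutions $z\ne0$, and the colength at $0$ is finite.

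Choose such a representative for one point in each irreducible component of $W_r$, and take $r'>r$ larger than all their colengths. Then $W_{r'}$ contains no component of the preimage of $W_r$, so its codimension is strictly larger. Hence $W_r$ has codimension at least $n+1$ for large $r$.

Fix such an $r$, and let $A_2$ consist of the jets in $O$, with value outside $Z$, for which (ii) fails or $j^rg\in W_r$. These conditions are $\UU$-invariant and independent of the choice of $h$ and $H$. They imply that the jet is critical. By Lemma \ref{lem:A1}, $A_2$ does not accumulate in $O$ at jets with value in $Z$. So it is closed and analytic in $O$.
\end{proof}

\begin{theorem}\label{thm:pullback}
Let $M$ be of integer class, and let $\Omega$ be a thin homogeneous foliation of codimension $q\le n-1$. For every large $k$ there is a section $s$ of $E_k$ such that $s^*\Omega$ is a symplectic foliation of codimension $q$, with the properties (i)--(iv) of Proposition \ref{prop:sympl}.
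\end{theorem}

\begin{proof}
Take $r$ as in Proposition \ref{prop:codim}. Apply Theorem \ref{thm:avoid} to the zero sequence, the open set $\cJ^r$ and the preimage of $A_1$. Then apply it to the resulting sequence, with $O$ and $A_2$. We obtain a regular sequence, and Proposition \ref{prop:sympl} concludes the proof.
\end{proof}

\begin{remark}\label{rem:nonint}
For general $\omega$, choose a nearby symplectic form $\omega'$ with $[\omega']/2\pi$ rational, and a $J$ compatible with $\omega'$ and tamed by $\omega$. Apply the theorem to a multiple of $\omega'$ of integer class. The tangent spaces in Proposition \ref{prop:sympl}(iv) tend to $J$-complex ones and the structures $I_t$ tend to $J$. So the conclusions also hold for $\omega$.
\end{remark}

\section{Examples}\label{sec:examples}

By Remark \ref{rem:nonint} we may work with a form of integer class.

\subsection{Application to linear systems}

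\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $m=q+1$ and $\Omega=i_\cR(dw_1\wedge\dots\wedge dw_{q+1})$. This is the form $\eta$ of the statement, and its leaves are the orbits of $\C^*$. Here $Z=\{0\}$, so $\Omega$ is thin, and $d\Omega(0)\ne0$ because $\sum a_i\ne0$. Let $s$ be given by Theorem \ref{thm:pullback}.

The set $B=s^{-1}(0)$ is cut out transversely. It is Poincar\'e dual to $a_1\cdots a_{q+1}(k[\omega]/2\pi)^{q+1}\ne0$, so it is not empty. At a point of $B$ the differential of $s^p$ is close to a member of a compact family of complex linear surjections. So the components of $s^p$, together with $n-q-1$ suitable linear coordinates, form a chart whose complex structure is close to $J$. In this chart $s^*\Omega=\eta$. The other singular points form the compact set $T$ and are of holomorphic type. If all $a_i=1$, the foliation is given by the fibers of $f=[s_1:\dots:s_{q+1}]$.
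\end{proof}

In the last case each $f^{-1}(t)\cup B$ is a compact symplectic submanifold away from finitely many points, at which it is a complete intersection singularity. If the weights are not all equal, there are distinct local leaves with the same tangent cone along $B$. The foliation is then not of this form.

\begin{remark}
For $q=n-1$ the map $f$ is closely related to the hyperpencils of Gompf, whose existence for $n\ge4$ is conjectured in \cite[Conjecture 1.2]{Go}. By \eqref{eq:key}, near a critical point $df$ is complex linear for an $\omega$-tame structure on $TM$ and a structure on $f^*T\CP^q$ tamed by the Fubini--Study form. Gompf's definition asks for compatibility with that form. We do not obtain this, and we do not claim the conjecture.
\end{remark}

\subsection{Foliations with dense leaves}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $d=q+1\le n$, and let $\cF$ be a foliation of $\CP^d$ as in Theorem \ref{thm:LR}. Its cone $\Omega$ is in the curve case, and is thin by Lemma \ref{lem:thin}. Let $s$ be given by Theorem \ref{thm:pullback}, and put $\alpha=s^*\Omega$, $B=s^{-1}(0)$ and $f=[s]:M-B\to\CP^d$. Since $s$ is transverse to $0$, the blow-up
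\[
\hat M=\{(x,\ell)\in M\times\CP^d\mid s(x)\in\ell\otimes L_x^{\otimes k}\}
\]
is a closed connected manifold, and $f$ extends to $\hat f:\hat M\to\CP^d$. By transversality to the strata of $Z$, $\hat f$ is a submersion along the exceptional set and over $\Sing\cF$. So its critical set is exactly $\Sigma$. Put
\[
\Delta=f(\Sigma)\cup\Sing\cF,\qquad Y=\CP^d-\Delta.
\]
Then $Y$ is open and $f^{-1}(Y)\subset M-S_\alpha$. We need three facts.

First, \emph{each leaf of $\cF$ meets $Y$ in a set which is connected in the leaf topology and dense in $\CP^d$.} Indeed, let $P$ be a small closed disc in a leaf. The set $\Sigma\cap f^{-1}(P)$ is compact, and discrete by Proposition \ref{prop:sympl}(iii). So $\Delta\cap P$ is finite.

Second, \emph{each leaf of $\alpha$ meets $f^{-1}(Y)$.} It contains a point outside $\Sigma$, again by (iii). Near that point $f$ maps it onto an open subset of a leaf of $\cF$.

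Third, \emph{$\hat f^{-1}(Y)$ is connected and dense in $\hat M$.} By Proposition \ref{prop:sympl}(ii), $\Sigma$ is a finite union of manifolds of dimension at most $2d-2$. So $\Delta$ is a finite union of smooth images of such manifolds. Off $\Sigma$ the map $\hat f$ is a submersion. Hence the closed set $\hat f^{-1}(\Delta)$ is covered by countably many smooth images of manifolds of dimension at most $2n-2$. It has zero $(2n-1)$-dimensional Hausdorff measure, so its complement is connected and dense.

Over $Y$ the map $\hat f$ is a proper submersion. The connected components of its fibers therefore form a finite covering $\tilde Y\to Y$, and $\tilde Y$ is connected by the third fact. For $\Phi\in\tilde Y$, let $\Phi^\circ$ be the complement in $\Phi$ of the exceptional set, which has real codimension two in $\Phi$ or misses it. So $\Phi^\circ$ is connected and non-empty, and it lies in one leaf of $\alpha$.

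Let $\mathcal C$ be the closure in $M-S_\alpha$ of a leaf of $\alpha$. It is a union of leaves. Put
\[
\tilde{\mathcal C}=\{\Phi\in\tilde Y\mid\Phi^\circ\subset\mathcal C\}.
\]
This set is non-empty by the second fact. It is closed, since its complement is the image of $f^{-1}(Y)-\mathcal C$ under an open map. A local section of $f$ through a point of $\Phi^\circ$ maps plaques of $\cF$ into leaves of $\alpha$. Hence membership in $\tilde{\mathcal C}$ is constant along the lifts to $\tilde Y$ of paths in $Y$ that lie in a leaf of $\cF$.

Let $\nu(y)$ be the number of points of $\tilde{\mathcal C}$ over $y\in Y$. The function $\nu$ is upper semicontinuous. By the first fact it is constant on the intersection of $Y$ with each leaf, and this intersection is dense. So each closed set $\{\nu\ge j\}$ is empty or all of $Y$, and $\nu$ is constant. A closed subset of a finite covering with a constant number of points in each fiber is open. Thus $\tilde{\mathcal C}=\tilde Y$, and $\mathcal C$ contains the dense set $f^{-1}(Y)$.
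\end{proof}

\subsection{Application to codimension one}
By Lemma \ref{lem:thin}, Theorem \ref{thm:pullback} applies to every codimension one holomorphic foliation of $\CP^d$. The existence statement in \cite[Theorem 5.2]{CMP} assumes that the singular set is a transverse union of smooth submanifolds. (That theorem also contains a uniqueness statement, which we do not address.)

For $q=1$ the set $T$ is finite and consists of Morse points. Indeed, at a point of $T$ we have $dg=0$, so the transversality of $D_k$ to $0$ says that the Hessian of $G(\cdot,t_k)$ is non-degenerate. The holomorphic Morse lemma with parameters gives
\[
G(z,t)=b(t)+\sum_j u_j(z,t)^2,\qquad db(t_k)=d_tG(0,t_k).
\]
The functions $u_j(z,g(z))$ form a chart tamed by $\omega$, in which $\sum u_j^2=g-b(g)$. Since $t\mapsto t-b(t)$ is a local diffeomorphism, the leaves are the level sets of $\sum u_j^2$. So Theorem \ref{thm:main}(ii), with $q=1$ and $a_1\ne a_2$, gives the Kupka foliations of \cite[Theorem 1.3]{CMP}, with our convention on charts.

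For the other half of that theorem, pull back the foliation of $\CP^2$ defined in an affine chart by $y^2dx-x^2dy$. Two sections of $L^{\otimes k}$ always have a common zero, so $s$ meets the line of $\C^3$ corresponding to $x=y=0$. At such a point $s^*\Omega$ vanishes to second order. The Kupka and Morse models both have non-zero linear part, so this foliation is not of Kupka type in the sense of \cite{CMP}.

\end{document}
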